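\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bbt}{\bar{\mathbf{t}}}

\begin{document}

\title{Toda lattice hierarchy and trigonometric\\
Ruijsenaars-Schneider hierarchy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prokofev and Zabrodin proved that the flows $t_m$ and $\bar t_m$ of the
2D Toda lattice hierarchy act on the poles of its trigonometric solutions
as Ruijsenaars-Schneider flows, with Hamiltonians proportional to
$\tr L^m$ and $\tr L^{-m}$, where $L$ is the Lax matrix. We give a short
proof of this theorem, starting from the bilinear relation for the
tau-function. A Miwa shift of the times with parameter $z$ leads to an
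elementary identity between 2-forms. The expansions of this identity at
$z=\infty$ and $z=0$ give the Hamiltonian equations for coordinates and
momenta in all positive and negative times.
\end{abstract}

\tableofcontents

\section{Introduction}

The unknown functions of the 2D Toda lattice (2DTL) hierarchy \cite{UT84}
depend on a variable $x=t_0$, in which the equations are difference
equations with step $\eta$, and on two sequences of continuous times:
the positive times $\bt=\{t_1,t_2,\ldots\}$ and the negative times
$\bbt=\{\bar t_1,\bar t_2,\ldots\}$. If a solution is a trigonometric
function of $x$, each flow of the hierarchy moves its finitely many
poles, and one wants to identify this motion.

Questions of this kind go back to Airault, McKean and Moser \cite{AMM77}.
For the Kadomtsev-Petviashvili (KP) equation the poles are Calogero-Moser
particles \cite{CC77,Krichever78}. Shiota \cite{Shiota94} matched all
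flows of the KP hierarchy on rational solutions with the higher
Calogero-Moser flows, and the trigonometric version is due to Haine
\cite{Haine07} and Zabrodin \cite{Z19}. For the 2DTL equation, Krichever
and Zabrodin \cite{KZ95} found that the relevant system is the
Ruijsenaars-Schneider model \cite{RS86}. The higher flows were treated by
Iliev \cite{Iliev07} for rational solutions and positive times, and by
Prokofev and Zabrodin for trigonometric \cite{PZ19} and elliptic
\cite{PZ21} solutions and both sets of times.

The present paper gives a new proof of the main result of \cite{PZ19},
which we now state. Let $\gamma,\eta$ be complex numbers with
$q=e^{2\gamma\eta}\neq1$, and let
\begin{equation}\label{i1}
\tau(x,\bt,\bbt)=\exp\Bigl(-\sum_{k\geq1}kt_k\bar t_k\Bigr)
\prod_{i=1}^N\Bigl(e^{2\gamma x}-e^{2\gamma x_i(\bt,\bbt)}\Bigr)
\end{equation}
be a tau-function of the 2DTL hierarchy. Its zeros $x_i$ are the poles of
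the solution. As in \cite{PZ19}, we work where the Lax matrix below is
defined, that is, where the numbers $w_i=e^{2\gamma x_i}$ satisfy
\begin{equation}\label{i2}
w_i\neq w_j,\qquad w_i\neq qw_j\qquad (i\neq j).
\end{equation}
Write $x_{ij}=x_i-x_j$ and denote $\p_{t_1}$ by a dot. We shall see that
$\dot x_i\neq0$, so that momenta $p_i$ can be introduced locally by
\begin{equation}\label{i3}
\dot x_i=\eta e^{\eta p_i}\prod_{l\neq i}
\frac{\sinh(\gamma(x_{il}+\eta))}{\sinh(\gamma x_{il})}.
\end{equation}
The Lax matrix and the Hamiltonians of the Ruijsenaars-Schneider model are
\begin{equation}\label{i4}
L_{ij}=\frac{\gamma\eta\,e^{\eta p_i}}{\sinh(\gamma(x_{ij}-\eta))}
\prod_{l\neq i}\frac{\sinh(\gamma(x_{il}+\eta))}{\sinh(\gamma x_{il})},
\end{equation}
\begin{equation}\label{i5}
H_m=-\frac{\sinh(m\gamma\eta)}{m\gamma\eta}\tr L^m,\qquad
\bar H_m=-\frac{\sinh(m\gamma\eta)}{m\gamma\eta}\tr L^{-m}.
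\end{equation}
The theorem says that {\it for all $m\geq1$ and $i=1,\ldots,N$}
\begin{gather}
\p_{t_m}x_i=\frac{\p H_m}{\p p_i},\qquad
\p_{t_m}p_i=-\frac{\p H_m}{\p x_i},\label{i6}\\
\p_{\bar t_m}x_i=\frac{\p\bar H_m}{\p p_i},\qquad
\p_{\bar t_m}p_i=-\frac{\p\bar H_m}{\p x_i}.\label{i7}
\end{gather}

The proof in \cite{PZ19} has four stages. A Lax pair for the $t_1$-flow
is derived from the wave function. The equations for $\p_{t_m}x_i$ come
from a residue formula involving the adjoint wave function as well.
Those for $\p_{t_m}p_i$ come from the Lax equation and a matrix identity
checked entry by entry, following \cite{Iliev07}. The negative times
require two more wave functions, a second Lax matrix and the explicit
inverse of a Cauchy matrix. The elliptic proof \cite{PZ21} also starts
from a Lax pair and needs a separate long calculation for the momenta.
We replace these stages by one linear system and one identity between
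2-forms. The identity holds because $df\wedge ds=0$ when $f$ is a
function of $s$, and the four families of equations in (\ref{i6}),
(\ref{i7}) are its coefficients.

Our argument rests on the B\"acklund transformation of the
Ruijsenaars-Schneider model, and several of its ingredients are known.
Nijhoff, Ragnisco and Kuznetsov \cite{NRK96} introduced this
transformation as a discrete time step, showed that it is canonical, and
solved it by a matrix formula of the type (\ref{ts9}) below. Kuznetsov
and Sklyanin \cite{KS98} observed that the variable conjugate to its
parameter is the total displacement of the particles, and related this
variable to the spectrum of the Lax matrix. The total displacement is
also the generating function of the Hamiltonians in \cite{PZ21}. That a
Miwa shift acts on the poles by the B\"acklund transformation is shown in
\cite[Section 5]{PZ19} (see \cite{Z19} for the KP case), but it is not
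used there to prove (\ref{i6}), (\ref{i7}). Continuum limits of discrete
Lagrangian systems of this kind are studied in \cite{YN11,V17}. What we
add is the deduction of the theorem by treating $\log z$, where $z$ is
the parameter of the shift, as a time variable, together with the remark
that the negative times lead to the same transformation near $z=0$. All
the facts we need about the transformation are proved below.

In section 2 we take two consequences of the bilinear relation. In
section 3 we show that for trigonometric solutions they become one and
the same equation, and we solve it for the shifted poles. The Hamiltonian
equations are obtained in section 4.

\section{The 2D Toda lattice hierarchy}

Put $\xi(\bt,z)=\sum_{k\geq1}t_kz^k$ and $[z]=\{z,z^2/2,z^3/3,\ldots\}$.
A function of the times shifted by $[z]$ (a Miwa shift) is understood as
its formal Taylor series in $z$. Each coefficient of this series involves
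finitely many derivatives, and no convergence is assumed.

A tau-function of the 2DTL hierarchy is, by definition, a solution of the
bilinear relation \cite{UT84}, which we take in the normalization of
\cite{PZ19}. For $x-x'=n\eta$ with integer $n$ it reads
\begin{equation}\label{b1}
\begin{aligned}
&\res_{\infty}\ \zeta^{n-1}e^{\xi(\bt-\bt',\zeta)}\,
\tau(x,\bt-[\zeta^{-1}],\bbt)\,\tau(x'+\eta,\bt'+[\zeta^{-1}],\bbt')\\
&\qquad=\res_{0}\ \zeta^{n-1}e^{\xi(\bbt-\bbt',\zeta^{-1})}\,
\tau(x+\eta,\bt,\bbt-[\zeta])\,\tau(x',\bt',\bbt'+[\zeta]),
\end{aligned}
\end{equation}
where both residues denote the coefficient of $\zeta^{-1}$. We use it for
two choices of the primed variables. Let
$$
\tau^+(x)=\tau(x,\bt+[z^{-1}],\bbt),\qquad
\tau^-(x)=\tau(x,\bt,\bbt+[z]).
$$
For $n=0$, $\bt'=\bt+[z^{-1}]$, $\bbt'=\bbt$, the exponential factors in
(\ref{b1}) are $1-\zeta/z$ on the left and $1$ on the right. Taking the
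residues gives
\begin{equation}\label{b2}
\dot\tau(x)\tau^+(x+\eta)-\tau(x)\dot\tau^+(x+\eta)
=z\bigl(\tau(x+\eta)\tau^+(x)-\tau(x)\tau^+(x+\eta)\bigr).
\end{equation}
For $n=1$, $\bt'=\bt$, $\bbt'=\bbt+[z]$, the factors are $1$ and
$1-z/\zeta$, and we get
\begin{equation}\label{b3}
\dot\tau(x)\tau^-(x)-\tau(x)\dot\tau^-(x)=z\,\tau(x+\eta)\tau^-(x-\eta).
\end{equation}
Nothing else about the hierarchy will be needed.

\section{Trigonometric solutions}

\subsection{One equation for both sets of times}

We treat two cases in parallel. In each of them we define a small
parameter $\epsilon$, the shifted poles $v_k$, and a derivation $D$:
$$
\begin{array}{llll}
(+)\quad &\epsilon=z^{-1},\quad &v_k=w_k(\bt+[z^{-1}],\bbt),\quad
&\displaystyle D=z\p_z+\sum_{m\geq1}z^{-m}\p_{t_m};\\[4mm]
(-)\quad &\epsilon=z, &v_k=q\,w_k(\bt,\bbt+[z]),
&\displaystyle D=z\p_z-\sum_{m\geq1}z^{m}\p_{\bar t_m}.
\end{array}
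$$
The $v_k$ are power series in $\epsilon$, with constant terms $w_k$ in
case $(+)$ and $qw_k$ in case $(-)$. The derivation $D$ annihilates the
shifted times, $t_m+z^{-m}/m$ or $\bar t_m+z^m/m$ respectively. Hence
\begin{equation}\label{ts1}
Dv_k=D\dot v_k=0.
\end{equation}

Put $w=e^{2\gamma x}$, $P(w)=\prod_i(w-w_i)$, $Q(w)=\prod_k(w-v_k)$, and
let $g$ be the exponential prefactor in (\ref{i1}). Then $\tau=gP(w)$ and,
in the two cases,
$$
\tau^+=g\,e^{-\xi(\bbt,z^{-1})}Q(w),\qquad
\tau^-=g\,q^{-N}e^{-\xi(\bt,z)}Q(qw).
$$
Substitute this into (\ref{b2}) and (\ref{b3}). The terms with $\dot g$
cancel, and in (\ref{b3}) the derivative of $e^{-\xi(\bt,z)}$ adds
$zP(w)Q(qw)$ to the left-hand side. Both equations therefore take the
same form:
\begin{equation}\label{ts2}
\dot P(w)Q(qw)-P(w)\dot Q(qw)=z\bigl(P(qw)Q(w)-P(w)Q(qw)\bigr).
\end{equation}
Setting $w=w_i$, we obtain
\begin{equation}\label{ts3}
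a_i\,Q(qw_i)=z\,Q(w_i),\qquad
a_i=\frac{\dot P(w_i)}{P(qw_i)}=-\dot w_i\,\frac{P'(w_i)}{P(qw_i)},
\end{equation}
where $P'=\p_wP$. Setting $w=v_k/q$ and multiplying by $q^N$, we obtain
\begin{equation}\label{ts4}
\dot v_k\prod_{l\neq k}(v_k-v_l)\prod_i(v_k-qw_i)
=z\prod_l(v_k-qv_l)\prod_i(v_k-w_i).
\end{equation}

In case $(-)$ the series $Q(w_i)$ has the nonzero constant term
$\prod_k(w_i-qw_k)$. So (\ref{ts3}) forces $a_i\neq0$, that is,
$\dot x_i\neq0$, and the momenta (\ref{i3}) exist. Since
$$
\frac{\sinh(\gamma(x_{il}+\eta))}{\sinh(\gamma x_{il})}
=q^{-1/2}\,\frac{qw_i-w_l}{w_i-w_l},\qquad q^{1/2}=e^{\gamma\eta},
$$
equation (\ref{i3}) is equivalent to
\begin{equation}\label{ts5}
a_i=\frac{2\gamma\eta\,q^{(1-N)/2}}{1-q}\,e^{\eta p_i}.
\end{equation}

\subsection{The shifted poles as functions on the phase space}

Now let $(\mathbf{x},\mathbf{p})$ be an arbitrary point of the phase
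space, subject only to (\ref{i2}). Define $a_i$ by (\ref{ts5}) and put
$u_i=-a_iP(qw_i)/P'(w_i)\neq0$, so that $u_i=\dot w_i$ on our solution.
We regard $a_iQ(qw_i)=zQ(w_i)$, $i=1,\ldots,N$, as a system of equations
for a monic polynomial $Q$ of degree $N$.

Any such polynomial can be written as
$$
Q(w)=P(w)\Bigl(1+\sum_j\frac{c_j}{w-w_j}\Bigr)
=\det(wI-W+\mathbf{c}\,\mathbf{e}^T),
$$
where $c_j=Q(w_j)/P'(w_j)$, $W=\diag(w_1,\ldots,w_N)$ and
$\mathbf{e}=(1,\ldots,1)^T$. In these terms the system is
\begin{equation}\label{ts6}
(zI-\Lambda)\,\mathbf{c}=-\mathbf{u},\qquad
\Lambda_{ij}=\frac{u_i}{w_j-qw_i}.
\end{equation}
The matrix $\Lambda$ is invertible. Indeed, if $\Lambda\mathbf{c}=0$, the
function $\sum_jc_j/(w-w_j)$, whose numerator has degree less than $N$,
vanishes at the $N$ points $qw_i$, and so $\mathbf{c}=0$. In the present
notation (\ref{i4}) reads
$L_{ij}=q^{1/2}u_ie^{-\gamma x_{ij}}/(w_i-qw_j)$, whence
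\begin{equation}\label{ts7}
\Lambda=q^{-1/2}\,GL^TG^{-1},\qquad G=\diag(u_ie^{-\gamma x_i}).
\end{equation}
In particular, $L$ is invertible too. The definition of $\Lambda$ also
gives
\begin{equation}\label{ts8}
\mathbf{u}\,\mathbf{e}^T=\Lambda W-qW\Lambda .
\end{equation}

The system (\ref{ts6}) has the unique solution
$\mathbf{c}=-(zI-\Lambda)^{-1}\mathbf{u}$, both for small
$\epsilon\neq0$ and in formal Laurent series in $\epsilon$. Using
(\ref{ts8}) to compute $Y=W-\mathbf{c}\,\mathbf{e}^T$, we find
\begin{equation}\label{ts9}
Q(w)=\det(wI-Y),\qquad Y=(zI-\Lambda)^{-1}\,W\,(zI-q\Lambda).
\end{equation}
The matrix $Y$ is holomorphic at $z=\infty$, where it equals $W$, and at
$z=0$, where it equals $q\Lambda^{-1}W\Lambda$. Its eigenvalues at these
points, $w_k$ and $qw_k$, are simple and nonzero. Thus in each of the two
cases the roots of $Q$ are, locally near $\epsilon=0$, nonvanishing
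holomorphic functions $v_k(\mathbf{x},\mathbf{p},\epsilon)$. On our
solution their Taylor series are the $v_k$ of section 3.1: by (\ref{ts3})
and uniqueness they are roots of the same polynomial, and they have the
same constant terms.

Finally, take the determinant of $Y$ and use (\ref{ts7}). This gives
\begin{equation}\label{ts10}
\mathcal{H}:=\frac{1}{2\gamma\eta}\log\prod_k\frac{v_k}{w_k}
=\frac{1}{2\gamma\eta}\log\frac{\det(zI-q^{1/2}L)}{\det(zI-q^{-1/2}L)}.
\end{equation}
The branch of the logarithm will play no role.

\section{The higher Hamiltonian equations}

We continue to treat $\mathbf{x},\mathbf{p},z$ as independent variables,
with $\epsilon\neq0$ small. Put
\begin{equation}\label{h1}
f_{ik}=\frac{w_i-v_k}{qw_i-v_k},\qquad\mbox{so that}\qquad
a_i=z\prod_kf_{ik},\qquad\mbox{and define}\qquad b_k=z\prod_if_{ik}.
\end{equation}
The formula for $a_i$ is the system $a_iQ(qw_i)=zQ(w_i)$. No numerator or
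denominator here vanishes. For $k\neq i$ this follows from (\ref{i2}),
even at $\epsilon=0$. The remaining factors $w_i-v_i$ and $qw_i-v_i$ could
then vanish only together, by the $i$-th equation of the system, and this
is impossible for $q\neq1$. Note also that
$b_k=a_k\prod_{i\neq k}(f_{ik}/f_{ki})$ is holomorphic and nonzero at
$\epsilon=0$.

The main step is the following consequence of (\ref{h1}):
\begin{multline*}
\sum_id\log a_i\wedge d\log w_i-\sum_kd\log b_k\wedge d\log v_k\\
=\frac{dz}{z}\wedge d\log\prod_k\frac{w_k}{v_k}
+\sum_{i,k}d\log f_{ik}\wedge d\log\frac{w_i}{v_k}.
\end{multline*}
Every term of the last sum is zero, because $f_{ik}$ is a function of
$w_i/v_k$ alone. Since $d\log a_i=\eta\,dp_i$ and
$d\log w_i=2\gamma\,dx_i$, we arrive at the identity
\begin{equation}\label{h2}
\sum_idp_i\wedge dx_i-d\mathcal{H}\wedge\frac{dz}{z}
=\frac{1}{2\gamma\eta}\sum_kd\log b_k\wedge d\log v_k .
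\end{equation}
Its left-hand side is the differential of the classical
Poincar\'e-Cartan form with Hamiltonian $\mathcal{H}$ and time $\log z$.
In the basis $dx_i$, $dp_i$, $dz/z$ all coefficients in (\ref{h2}) are
holomorphic at $\epsilon=0$, so it is also an identity of power series in
$\epsilon$.

Now return to the solution $x_i(\bt,\bbt)$, $p_i(\bt,\bbt)$. On it,
(\ref{ts4}) says that
$$
b_k=\dot v_k\,\frac{\prod_{l\neq k}(v_k-v_l)}{\prod_l(v_k-qv_l)},
$$
so (\ref{ts1}) gives $Db_k=0$ as well as $Dv_k=0$. By the chain rule, $D$
acts on a function of $\mathbf{x},\mathbf{p},z$ restricted to the
solution as the vector
$$
V=z\p_z+\sum_i\bigl((Dx_i)\,\p_{x_i}+(Dp_i)\,\p_{p_i}\bigr),
$$
whose components $Dx_i$, $Dp_i$ are power series in $\epsilon$. Thus
$dv_k(V)=db_k(V)=0$, and the contraction of $V$ with the right-hand side
of (\ref{h2}) vanishes. The contraction with the left-hand side gives
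$$
\sum_i\bigl((Dp_i)\,dx_i-(Dx_i)\,dp_i\bigr)+d\mathcal{H}
-(D\mathcal{H})\,\frac{dz}{z}=0 .
$$
The coefficients of $dp_i$ and $dx_i$ are
\begin{equation}\label{h3}
Dx_i=\frac{\p\mathcal{H}}{\p p_i},\qquad
Dp_i=-\frac{\p\mathcal{H}}{\p x_i}.
\end{equation}
It remains to expand these equations in $\epsilon$, using (\ref{ts10})
and $\log\det(I-A)=-\sum_{m\geq1}\tr A^m/m$.

\subsection{Positive times}

At $z=\infty$ we have, up to an additive constant,
$$
\mathcal{H}=-\sum_{m\geq1}z^{-m}\,
\frac{q^{m/2}-q^{-m/2}}{2m\gamma\eta}\,\tr L^m=\sum_{m\geq1}z^{-m}H_m .
$$
In case $(+)$ the derivation $D$ acts on $x_i$ and $p_i$ as
$\sum_mz^{-m}\p_{t_m}$. The coefficients of $z^{-m}$ in (\ref{h3}) are
therefore the equations (\ref{i6}).

\subsection{Negative times}

At $z=0$ we write the ratio in (\ref{ts10}) as
$q^N\det(I-zq^{-1/2}L^{-1})/\det(I-zq^{1/2}L^{-1})$. Then, up to an
additive constant,
$$
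\mathcal{H}=\sum_{m\geq1}z^{m}\,
\frac{q^{m/2}-q^{-m/2}}{2m\gamma\eta}\,\tr L^{-m}
=-\sum_{m\geq1}z^{m}\bar H_m .
$$
In case $(-)$ the derivation $D$ acts on $x_i$ and $p_i$ as
$-\sum_mz^{m}\p_{\bar t_m}$. The coefficients of $z^{m}$ in (\ref{h3})
are therefore the equations (\ref{i7}). This completes the proof.

\section{Conclusion}

We have derived the Hamiltonian equations for the poles of trigonometric
solutions of the 2DTL hierarchy, in all positive and negative times,
directly from the bilinear relation. The two families of Hamiltonians are
the expansions of the single function (\ref{ts10}) at $z=\infty$ and
$z=0$. The proof holds for every $N$ and every $q\neq1$, including roots
of unity, and it does not require $L$ to be diagonalizable. It makes no
use of the Lax equation, of conservation or involutivity of the
Hamiltonians, or of the determinant formula for the tau-function in
\cite[Section 6]{PZ19}. Even the equations of motion in $t_1$ are not an
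input: they are the case $m=1$ of (\ref{i6}).

The cancellation behind (\ref{h2}) needs only that $f_{ik}$ depends on
the difference between an original and a shifted coordinate. This
suggests that the elliptic theorem of \cite{PZ21} has a similar proof,
which we have not attempted here.

\begin{thebibliography}{99}

\bibitem{UT84} K.~Ueno, K.~Takasaki, {\it Toda lattice hierarchy},
Adv. Stud. Pure Math. {\bf 4} (1984) 1--95.

\bibitem{AMM77} H.~Airault, H.~P.~McKean, J.~Moser, {\it Rational and
elliptic solutions of the Korteweg-de Vries equation and a related
many-body problem}, Comm. Pure Appl. Math. {\bf 30} (1977) 95--148.

\bibitem{CC77} D.~V.~Chudnovsky, G.~V.~Chudnovsky, {\it Pole expansions
of nonlinear partial differential equations}, Nuovo Cimento B {\bf 40}
(1977) 339--353.

\bibitem{Krichever78} I.~M.~Krichever, {\it Rational solutions of the
Kadomtsev-Petviashvili equation and integrable systems of $N$ particles
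on a line}, Funct. Anal. Appl. {\bf 12} (1978) 59--61.

\bibitem{Shiota94} T.~Shiota, {\it Calogero-Moser hierarchy and KP
hierarchy}, J. Math. Phys. {\bf 35} (1994) 5844--5849.

\bibitem{Haine07} L.~Haine, {\it KP trigonometric solitons and an adelic
flag manifold}, SIGMA {\bf 3} (2007) 015, arXiv:nlin/0701054.

\bibitem{Z19} A.~Zabrodin, {\it KP hierarchy and trigonometric
Calogero-Moser hierarchy}, arXiv:1906.09846.

\bibitem{KZ95} I.~Krichever, A.~Zabrodin, {\it Spin generalization of the
Ruijsenaars-Schneider model, non-abelian 2D Toda chain and
representations of Sklyanin algebra}, Russian Math. Surveys {\bf 50}
(1995) 1101--1150.

\bibitem{RS86} S.~N.~M.~Ruijsenaars, H.~Schneider, {\it A new class of
integrable systems and its relation to solitons}, Ann. Phys. {\bf 170}
(1986) 370--405.

\bibitem{Iliev07} P.~Iliev, {\it Rational Ruijsenaars-Schneider hierarchy
and bispectral difference operators}, Physica D {\bf 229} (2007)
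184--190, arXiv:math-ph/0609011.

\bibitem{PZ19} V.~Prokofev, A.~Zabrodin, {\it Toda lattice hierarchy and
trigonometric Ruijsenaars-Schneider hierarchy}, arXiv:1907.06621.

\bibitem{PZ21} V.~Prokofev, A.~Zabrodin, {\it Elliptic solutions to Toda
lattice hierarchy and elliptic Ruijsenaars-Schneider model},
arXiv:2103.00214.

\bibitem{NRK96} F.~W.~Nijhoff, O.~Ragnisco, V.~B.~Kuznetsov,
{\it Integrable time-discretisation of the Ruijsenaars-Schneider model},
Commun. Math. Phys. {\bf 176} (1996) 681--700, arXiv:hep-th/9412170.

\bibitem{KS98} V.~B.~Kuznetsov, E.~K.~Sklyanin, {\it On B\"acklund
transformations for many-body systems}, J. Phys. A {\bf 31} (1998)
2241--2251, arXiv:solv-int/9711010.

\bibitem{YN11} S.~Yoo-Kong, F.~Nijhoff, {\it Discrete-time
Ruijsenaars-Schneider system and Lagrangian 1-form structure},
arXiv:1112.4576.

\bibitem{V17} M.~Vermeeren, {\it Continuum limits of pluri-Lagrangian
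systems}, arXiv:1706.06830.

\end{thebibliography}

\end{document}
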